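\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\mk}{MK}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Optimal maps on manifolds with boundary]{Optimal maps and barycenters on manifolds with boundary: the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{optimal transport, Monge problem, obstacles, barycenters, branching geodesics}
\subjclass[2020]{49Q22, 53C22, 28A50}

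\begin{abstract}
We solve the Monge problem for the $p$th power of the geodesic distance, $1<p<\infty$, on every complete Riemannian manifold with $C^{1,1}$ boundary, with no assumption on dimension, convexity or curvature. Polyhedral obstacles are also allowed. The regularity is sharp: we construct a domain in $\R^3$, with boundary of class $C^{1,\alpha}$ for every $\alpha<1$, in which the Monge problem has no solution although the source has a bounded density. We also obtain Monge solutions of the multi-marginal problem associated with barycenters.
\end{abstract}
\maketitle

\section{Introduction}

Let $(Y,\dist)$ be a proper geodesic metric space and let $1<p<\infty$. Denote by $\mathcal P_p(Y)$ the Borel probability measures on $Y$ with finite $p$th moment, by $\Pi(\mu,\nu)$ the couplings of $\mu$ and $\nu$, and set
\[
\mk_p(\mu,\nu)^p\coloneqq\min_{\pi\in\Pi(\mu,\nu)}\int \dist(x,y)^p\,d\pi(x,y).
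\]
Minimizers are called \emph{optimal couplings}, and a Borel map $T$ is an \emph{optimal map} if $(\Id,T)_\sharp\mu$ is an optimal coupling. Given positive weights $\lambda_1,\dots,\lambda_K$ with sum one and $\mu_1,\dots,\mu_K\in\mathcal P_p(Y)$, a \emph{barycenter} is a minimizer of $\sum_k\lambda_k\mk_p(\mu_k,\cdot)^p$. Barycenters exist \cite[Theorem 1.1 (1)]{KT}. The minimal value is also the value of the transport problem with marginals $\mu_1,\dots,\mu_K$ and cost
\begin{equation}\label{eq:multi}
(x_1,\dots,x_K)\mapsto\min_{y\in Y}\sum_{k=1}^K\lambda_k\dist(x_k,y)^p,
\end{equation}
see \cite{CE,AC}.

By a \emph{Riemannian manifold with $C^{1,1}$ boundary} we mean a closed connected subset $Y$ of a smooth Riemannian manifold $N$, of dimension $n\ge2$, which in smooth charts is locally the epigraph of a $C^{1,1}$ function. The distance $\dist$ is the infimum of lengths of curves in $Y$. Every connected smooth Riemannian manifold with boundary, of dimension at least two, is of this form. Our main result is the following.

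\begin{theorem}\label{thm:main}
Let $1<p<\infty$. In \eqref{it:monge} and \eqref{it:bary}, $Y$ is a complete Riemannian manifold with $C^{1,1}$ boundary.
\begin{enumerate}
\item\label{it:monge} If $\mu,\nu\in\mathcal P_p(Y)$ and $\mu\ll\Vol$, there is an optimal map from $\mu$ to $\nu$. Moreover, every optimal coupling is a weak limit of couplings induced by optimal maps.
\item\label{it:bary} Suppose that $\mu_1\ll\Vol$, and if $p<2$ suppose that $\mu_k\ll\Vol$ for all $k$. For every barycenter $\nu$ there are Borel maps $T_0,T_1=\Id,T_2,\dots,T_K$ such that $(T_0,T_k)_\sharp\mu_1$ is an optimal coupling of $\nu$ and $\mu_k$ for each $k\ge1$. In particular, $(T_1,\dots,T_K)_\sharp\mu_1$ is optimal for the cost \eqref{eq:multi}.
\item\label{it:counter} There are a closed domain $Y\subset\R^3$, whose boundary is of class $C^{1,\alpha}$ for every $\alpha<1$, and compactly supported $\mu,\nu\in\mathcal P_p(Y)$, with $\mu$ of bounded density, for which no optimal map exists. The same $Y,\mu,\nu$ work for all $p>1$.
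\end{enumerate}
\end{theorem}

Thus the existence part of the theorem of Brenier and McCann survives an arbitrary $C^{1,1}$ obstacle, and fails under every weaker H\"older condition. The uniqueness part fails even for smooth obstacles (Example~\ref{ex:nonunique}). Parts \eqref{it:monge} and \eqref{it:bary} are contained in Theorem~\ref{thm:general} below, which also allows corners and describes the transport near the boundary.

\subsection{Notation and preliminary definitions}

\begin{definition}\label{def:adm}
A closed connected set $Y\subset N$ is an \emph{admissible domain} if $(Y,\dist)$ is complete and each point of $\partial Y$ has a smooth chart in which $Y$ agrees, near that point, with one of the following:
\begin{enumerate}
\item[(i)] $\{\rho\ge0\}$, where $\rho(z)=z_n-f(z_1,\dots,z_{n-1})$ and $f\in C^{1,1}$;
\item[(ii)] a finite union of closed convex polyhedra of dimension $n$.
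\end{enumerate}
\end{definition}

On such a domain $\dist$ is locally comparable to the coordinate distance, so $Y$ is proper and geodesic. We cover $Y$ by countably many \emph{strata} $S$. Each lies in one chart and is of one of three kinds:
\begin{itemize}
\item an open ball in the interior of $Y$;
\item a \emph{face}, which is a relatively open piece of $\{\rho=0\}$ in a chart of type (i);
\item an \emph{edge}, which is an open ball in an affine subspace of dimension at most $n-2$, near which $Y$ is invariant under small translations parallel to that subspace.
\end{itemize}
In a chart of type (ii) the strata come from the cells cut out by the hyperplanes containing the facets, and the boundary cells of dimension $n-1$ give faces. We take each $S$ relatively compact in a larger set $\widehat S$ of the same kind.

In a chart, differences of points and $|\cdot|$ refer to coordinates, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the Riemannian metric. A \emph{geodesic} is a shortest curve of $Y$ with constant speed. A curve is \emph{straight} if it solves the geodesic equation of $N$. A \emph{ray} of an optimal coupling $\pi$ is a geodesic $\gamma\colon[0,1]\to Y$ with $(\gamma(0),\gamma(1))$ in the support of $\pi$.

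\begin{theorem}\label{thm:general}
Let $Y$ be an admissible domain and $1<p<\infty$.
\begin{enumerate}
\item\label{it:merge} Let $\pi$ be an optimal coupling of $\mu,\nu\in\mathcal P_p(Y)$, where $\mu\ll\Vol$. Up to a $\mu$-null set, $Y$ is the disjoint union of two Borel sets $Y_0$ and $Y_1$ with the following properties. Each $x\in Y_0$ is the origin of exactly one ray, and this ray is straight. On $Y_1$ there is a Borel map $F=(\tau,\mathsf z)\colon Y_1\to(0,1)\times\partial Y$ such that every ray from $x$ is at $\mathsf z(x)$ at time $\tau(x)$, and $F$ is injective on no Borel set of positive volume.
\item\label{it:gmonge} The statement of Theorem~\ref{thm:main}~\eqref{it:monge} holds on $Y$.
\item\label{it:gbary} The statement of Theorem~\ref{thm:main}~\eqref{it:bary} holds on $Y$.
\end{enumerate}
\end{theorem}

\subsection{Discussion of techniques and literature}

In the absence of a boundary, optimal maps were constructed by Brenier \cite{Br} and McCann \cite{Mc}; see \cite{FF} for noncompact manifolds and \cite{Be,GRS,CM} for spaces with lower curvature bounds. Monge solutions for \eqref{eq:multi} were obtained in \cite{GS,AC,KP,BFR}, and recently on some sub-Riemannian manifolds in \cite{Lin}. These arguments show that \emph{every} optimal coupling is induced by a map. Kitagawa and Takatsu \cite{KT} single out the same property as the one their uniqueness proof for barycenters needs. It is lost when the boundary is not convex, because geodesics branch there.

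The closest earlier work is that of Cardaliaguet and Jimenez \cite{CJ}, who found optimal maps, in general infinitely many, for the squared distance outside a convex obstacle in the plane. Cavalletti \cite{Ca} solved the problem for $p=1$ outside a smooth convex obstacle; we do not treat $p=1$. We know of no previous existence theorem for $p>1$ with general obstacles in higher dimensions, and of no counterexample in a domain of class $C^1$.

The idea behind Theorem~\ref{thm:general}~\eqref{it:merge} is that rays merge before they branch. The points that have merged carry a conditional measure without atoms, and can therefore be distributed among the branches by a map. This last step is the purification argument of Dvoretzky, Wald and Wolfowitz \cite{DWW}, and its use in transport goes back to Sudakov \cite{Su}. To prove merging we combine two estimates. Lemma~\ref{lem:cauchy} is a quantitative $C^{1,1}$ version of the Cauchy uniqueness theorem of Alexander, Berg and Bishop \cite{ABB}. Lemma~\ref{lem:cross} is a form of Mather's crossing lemma \cite{Ma}, \cite[Chapter 8]{Vi}, in which only displacements along the boundary are used.

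Below $C^{1,1}$, rays still merge, but the conditional measures can be atomic. This is the phenomenon of Katok's example, described by Milnor \cite{Mi}. We produce it for the lines of curvature of a wave front, and take the focal surface of the front as the obstacle.

\section{Optimal transport in the presence of a boundary}

We begin with an example. It shows that uniqueness cannot be added to Theorem~\ref{thm:main}. It also shows that the uniqueness of barycenters in \cite[Theorem 1.1 (3)]{KT}, stated there with or without boundary, needs a further hypothesis when the boundary is not convex.

\begin{example}\label{ex:nonunique}
Let $Y=\{(s,h)\in\R^2\mid h\ge-\sqrt{1+s^2}\}$ and $o=(0,-1)$. If $x,y\in Y$ lie below the line $h=-1$ on opposite sides of $o$, then $\dist(x,y)=\dist(x,o)+\dist(o,y)$, as one sees by replacing $h$ with $\min\{h,-1\}$ along a curve. In this lower region, let $\mu_1$ be uniform on a small disc to the left of $o$, and let $\mu_2=\frac12(\delta_{y_1}+\delta_{y_2})$ with $y_1\ne y_2$ to the right of $o$ and equidistant from it. Then every coupling of $\mu_1$ and $\mu_2$ is optimal.

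Each coupling gives a barycenter, by stopping its rays at a time that depends only on $p$ and the weights. If $\lambda_2$ is close to one, the part of this barycenter near $y_1$ determines the law of $\dist(x,o)$ over the mass sent to $y_1$. Hence there are infinitely many barycenters.
\end{example}

\subsection{Geodesics near the boundary}

Until Section~\ref{sec:counter}, $Y$ is an admissible domain. Constants may depend on $p$, the weights, a stratum $S$ and an integer $m$. The first lemma is classical (compare \cite{Can}), and we include its short proof.

\begin{lemma}\label{lem:reg}
Let $\gamma$ be a geodesic of speed at most $m$ that stays near a face $S$. Then $\gamma\in C^{1,1}$, it is tangent to $\partial Y$ whenever it meets $\partial Y$ at an interior time, and almost everywhere
\begin{equation}\label{eq:geo}
D_t\dot\gamma=-\kappa\grad\rho(\gamma),\qquad 0\le\kappa\le C,\qquad \kappa\,\rho(\gamma)=0 .
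\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a compactly supported Lipschitz field along $\gamma$ with $d\rho(\xi)\ge0$. For small $\varepsilon>0$ the curve $\gamma+\varepsilon\xi+C\varepsilon^2|\xi|^2e_n$ lies in $Y$, so the first variation of the energy in the direction $\xi$ is nonnegative. It therefore vanishes if $d\rho(\xi)\equiv0$, and for general $\xi$ it equals $\int d\rho(\xi)\,d\kappa$ for a nonnegative measure $\kappa$. This measure is carried by $\{\rho(\gamma)=0\}$.

Thus $\dot\gamma$ has locally bounded variation, and $(\rho\circ\gamma)''$ differs from $-\|\grad\rho\|^2\kappa$ by a bounded function. In particular $\rho\circ\gamma$ is semiconcave. Being nonnegative, it has derivative zero at each interior zero. Integrating over the closed interval between two such zeros gives $\kappa([t_1,t_2])\le C(t_2-t_1)$, so $\kappa$ has a bounded density.
\end{proof}

Two geodesics with the same initial data may separate. The next lemma says that they cannot then come back to the same height above the boundary within a short time.

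\begin{lemma}\label{lem:cauchy}
There is $\ell>0$ with the following property. Let $\gamma,\gamma'$ be as in Lemma~\ref{lem:reg}, defined on $[t_0,t_1]$ with $t_1-t_0\le\ell$, and suppose $\rho(\gamma(t_1))=\rho(\gamma'(t_1))$. Then $\xi\coloneqq\gamma-\gamma'$ satisfies
\[
\max|\xi|\le 2\bigl(|\xi(t_0)|+|\dot\xi(t_0)|\bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta=|\xi(t_0)|+|\dot\xi(t_0)|$ and $I=\int|\dot\xi|$, so that $|\xi|\le\delta+I$. We use the metric at $\gamma(t)$ and set $\mathsf n=\grad\rho(\gamma)$; both are Lipschitz in $t$. By \eqref{eq:geo},
\[
\ddot\xi=-(\kappa-\kappa')\mathsf n+O(|\xi|+|\dot\xi|).
\]
Hence the component of $\dot\xi$ orthogonal to $\mathsf n$ has derivative $O(|\xi|+|\dot\xi|)$, and is bounded by $C(\delta+I)$. At time $t_1$ the hypothesis gives $\langle\mathsf n,\xi\rangle=O(|\xi|^2)$. Since $\dot\xi$ is bounded, it follows that $\langle\xi,\dot\xi\rangle(t_1)\le C(\delta+I)^2$.

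Where $\kappa>0$ we have $\rho(\gamma)=0\le\rho(\gamma')$, so $\langle\mathsf n,\xi\rangle\le C|\xi|^2$. Where $\kappa'>0$ we have likewise $\langle\mathsf n,\xi\rangle\ge-C|\xi|^2$. Thus $(\kappa-\kappa')\langle\mathsf n,\xi\rangle\le C|\xi|^2$, and
\[
\frac{d}{dt}\langle\xi,\dot\xi\rangle\ge\|\dot\xi\|^2-C|\xi|\bigl(|\xi|+|\dot\xi|\bigr).
\]
Integration gives $\int|\dot\xi|^2\le C(\delta+I)^2$. Therefore $I\le C\sqrt\ell\,(\delta+I)$, and $I\le\delta$ if $\ell$ is small.
\end{proof}

We say that a function $A$ has \emph{upper slope} $P$ at $\zeta$ on a set $\Sigma$ if $|P|\le C$ and
\[
A(\eta)\le A(\zeta)+P(\eta-\zeta)+C|\eta-\zeta|^2\qquad\text{for }\eta\in\Sigma,\ |\eta-\zeta|\le1/C .
\]

\begin{lemma}\label{lem:slope}
Let $\gamma$ be a geodesic from $x$ to $z$ of length at least $1/m$. Let $u$ denote its final unit tangent, when this exists.
\begin{enumerate}
\item If $z\in S$, then $\dist(x,\cdot)$ has an upper slope at $z$ on $\widehat S$. If $S$ is a face or $\gamma$ is straight, the slope can be taken to be $\langle u,\cdot\rangle$.
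\item Suppose that $z$ is near a face and that the last part of $\gamma$, of length $1/m$, is straight. Then $\langle u,\cdot\rangle$ is an upper slope at $z$ on $z+\mathcal K$, where $\mathcal K=\{w\mid w_n\ge\operatorname{Lip}(f)|(w_1,\dots,w_{n-1})|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize by arc length. Let $\chi$ increase linearly from $0$ to $1$ on a final segment of fixed small length, and let $\eta=z+w$. In (2), and in (1) when $S$ is not a face, the curve $\gamma+\chi w$ lies in $Y$. Its length is a function of $w$ with bounded second derivatives. The differential at $0$ is $\langle u,\cdot\rangle$ if the segment is straight.

If $S$ is a face, let a bar denote the first $n-1$ coordinates, and use the curve $\gamma+\xi$ with
\[
\xi=\bigl(\chi\bar w,\ f(\bar\gamma+\chi\bar w)-f(\bar\gamma)\bigr).
\]
It ends at $\eta$ and satisfies $\rho(\gamma+\xi)=\rho(\gamma)$. Since $f\in C^{1,1}$, we have $|\xi|+|\dot\xi|\le C|w|$ and $d\rho(\xi)=O(|w|^2)$. By \eqref{eq:geo}, its length exceeds that of $\gamma$ by
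\[
\langle u,w\rangle+\int\kappa\,d\rho(\xi)+O(|w|^2)=\langle u,w\rangle+O(|w|^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Sigma$ be $\widehat S$ or $(0,1)\times\widehat S$, and let $\zeta,\zeta'$ belong to a fixed compact subset of $\Sigma$. Suppose that $\zeta$ minimizes $A_-+A_+$ on $\Sigma$, that both functions have upper slopes there, and that $P$ is the slope of $A_-$. Suppose the same for $\zeta',A'_\pm,P'$. If
\begin{equation}\label{eq:swap}
(A_-+A_+)(\zeta)+(A'_-+A'_+)(\zeta')\le(A_-+A'_+)(\eta_1)+(A'_-+A_+)(\eta_2)
\end{equation}
for all $\eta_1,\eta_2\in\Sigma$, then the restriction of $P-P'$ to $T_\zeta\Sigma$ has norm at most $C|\zeta-\zeta'|$.
\end{lemma}

\begin{proof}
By minimality, the sum of the slopes of $A_\pm$ vanishes on $T_\zeta\Sigma$. As $\Sigma$ is of class $C^{1,1}$, we may then use $-P$ as the slope of $A_+$, and similarly $-P'$ for $A'_+$. Insert the four upper bounds in \eqref{eq:swap}, and repeat with $\eta_1,\eta_2$ exchanged. This gives
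\begin{equation}\label{eq:cross}
|(P-P')(\eta_1-\eta_2)|\le C\operatorname{diam}\{\zeta,\zeta',\eta_1,\eta_2\}^2
\end{equation}
whenever the diameter is small. For a unit vector $e\in T_\zeta\Sigma$ and a small $\delta>|\zeta-\zeta'|$, take $\eta_1=\zeta$ and $\eta_2=\zeta+\delta e+O(\delta^2)\in\Sigma$. Then let $\delta$ decrease to $|\zeta-\zeta'|$. If $|\zeta-\zeta'|$ is not small, the claim follows from the boundedness of the slopes.
\end{proof}

By convexity, for all $x,y,z\in Y$ and $0<t<1$,
\begin{equation}\label{eq:split}
\dist(x,y)^p\le t^{1-p}\dist(x,z)^p+(1-t)^{1-p}\dist(z,y)^p,
\end{equation}
with equality if a geodesic $[0,1]\to Y$ from $x$ to $y$ is at $z$ at time $t$. The support of an optimal coupling is cyclically monotone \cite[Theorem 5.10]{Vi}, so any two of its rays satisfy
\begin{equation}\label{eq:mono}
\dist(\gamma(0),\gamma(1))^p+\dist(\gamma'(0),\gamma'(1))^p\le\dist(\gamma(0),\gamma'(1))^p+\dist(\gamma'(0),\gamma(1))^p .
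\end{equation}

\begin{corollary}\label{cor:cross}
Let $\gamma,\gamma'$ be rays of an optimal coupling with speeds in $[\frac1m,m]$, and let $t,t'\in[\frac1m,1-\frac1m]$. Write $z=\gamma(t)$, $z'=\gamma'(t')$, and let $v,v'$ be the incoming velocities there.
\begin{enumerate}
\item Suppose $z,z'\in S$, and either $S$ is a face or the rays are straight up to the times $t,t'$. If $\top$ denotes orthogonal projection to the tangent space of $S$, then
\[
\bigl|\|v\|-\|v'\|\bigr|+|v^\top-v'^\top|\le C\bigl(|t-t'|+|z-z'|\bigr).
\]
\item Suppose $t=t'$, the points $z,z'$ are near a face, and both rays are straight on $[t-\frac1m,t+\frac1m]$. Then $|v-v'|\le C|z-z'|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A_-(s,\eta)=s^{1-p}\dist(\gamma(0),\eta)^p$ and $A_+(s,\eta)=(1-s)^{1-p}\dist(\eta,\gamma(1))^p$, and define $A'_\pm$ in the same way. Then \eqref{eq:swap} follows from \eqref{eq:split} and \eqref{eq:mono}. By Lemma~\ref{lem:slope}, both $A_\pm$ have upper slopes at $(t,z)$, and that of $A_-$ is
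\[
P=\bigl((1-p)\|v\|^p,\ p\|v\|^{p-2}\langle v,\cdot\rangle\bigr).
\]
So Lemma~\ref{lem:cross} gives (1).

For (2), keep the time fixed. On $z+\mathcal K$ the slopes of $A_\mp$ are $\pm P$, and similarly on $z'+\mathcal K$. Hence \eqref{eq:cross} holds for $\eta_1,\eta_2$ in the intersection of these cones. For $\delta>|z-z'|$ this intersection contains a ball of radius $\delta$ within distance $C\delta$ of $z$, and the claim follows.
\end{proof}

\subsection{Merging of rays}

In what follows we split sets of points into countably many pieces, so that on each piece the stratum and the integer $m$ are fixed. We also use the following consequence of Fubini's theorem.
\begin{itemize}
\item[$(*)$] Suppose that, on a Borel set $A\subset Y$, the point $x$ is a locally Lipschitz function of Borel parameters $(a(x),b(x))$. Suppose these range in a product of two manifolds of total dimension $n$, of which the second has positive dimension. If $a$ is injective on $A$, then $A$ has zero volume.
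\end{itemize}
Indeed, the parameters then lie on a graph, which is a null set.

\begin{proof}[Proof of Theorem~\ref{thm:general}~\eqref{it:merge}]
The set of rays is closed and $\sigma$-compact. Hence the sets defined below by the existence of a ray with given behavior are measurable, and we make all maps Borel by discarding null sets. Almost every $x$, with respect to $\mu$, is an interior point and the origin of some ray.

\emph{Step 1: the initial velocity is unique almost everywhere.} For a ray with interior origin $x$ and initial velocity $v$, put $P=p\|v\|^{p-2}\langle v,\cdot\rangle$, with $P=0$ if $v=0$. By Lemma~\ref{lem:slope} for the reversed ray, or trivially if $v=0$,
\[
\dist(x',\gamma(1))^p\le\dist(x,\gamma(1))^p-P(x'-x)+C|x'-x|^{\min\{p,2\}}
\]
for $x'$ near $x$. With \eqref{eq:mono}, two such rays satisfy $(P-P')(x'-x)\le C|x'-x|^{\min\{p,2\}}$.

Suppose the claim fails. Then there are a set $A$ of positive volume, a unit vector $e$ and numbers $b<b'$ such that, with uniform constants, each $x\in A$ has a ray with $P(e)\ge b'$ and a ray with $P(e)\le b$. By Fubini's theorem $A$ contains pairs $x$, $x+se$ with $s>0$ arbitrarily small. For these, $(b'-b)s\le Cs^{\min\{p,2\}}$, which is impossible.

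Thus almost every $x$ determines one straight curve, which all rays from $x$ follow until it first meets $\partial Y$. Let $Y_0$ be the set where this does not happen before time $1$, and let $Y_1$ be the rest. For $x\in Y_1$, denote the time, position and velocity at the first contact by $T(x)\in(0,1)$, $z(x)$ and $v(x)$. Then
\begin{equation}\label{eq:back}
x=\exp_{z}(-Tv),
\end{equation}
where $\exp$ is the exponential map of $N$. Fix a stratum $S$ containing $z(x)$.

\emph{Step 2: first contact on an edge.} Let $k=\dim S\le n-2$, and put $F=(T,z)$. By Corollary~\ref{cor:cross}~(1), $\|v\|$ and $v^\top$ are Lipschitz functions of $(T,z)$. Where $v=v^\top$, \eqref{eq:back} shows that $x$ is a locally Lipschitz function of $k+1<n$ parameters, so these points form a null set. Elsewhere $x$ is a locally Lipschitz function of $(T,z)$ and of the direction of $v-v^\top$. This direction ranges in a sphere of dimension $n-k-1\ge1$. So $F$ has the required property by $(*)$.

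From now on $S$ is a face.

\emph{Step 3: for almost every $x$, no ray from $x$ is straight beyond time $T(x)$.} Otherwise there are a compact set $A$ of positive volume, a ray $\gamma_x$ from each $x\in A$, and a compact interval $J$ containing all the times $T(x)$, with the following properties. The rays are straight from time $0$ to a fixed time after $J$, and they stay near $S$ during $J$. We may assume that their straight parts depend continuously on $x$.

By Corollary~\ref{cor:cross}~(2), the velocity $\dot\gamma_x(t)$ is a Lipschitz function of $(t,\gamma_x(t))$ for $t\in J$. Extend it to a Lipschitz vector field on $J\times\R^n$. Its flow consists of bi-Lipschitz homeomorphisms, which carry the sets $A_t=\{\gamma_x(t)\mid x\in A\}$ to one another. Since $x$ is a locally Lipschitz function of $\gamma_x(t)$, these sets have positive volume.

Choose $x$ such that $\gamma_x(t)$ is a density point of $A_t$ for one $t\in J$. Bi-Lipschitz homeomorphisms preserve density points, so this holds for all $t\in J$. For $t=T(x)$ we obtain a point of $\partial Y$ at which $Y$ has density one, a contradiction.

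\emph{Step 4: the rays from $x$ agree beyond time $T(x)$.} Let $x$ be as in Step 3. Take $\ell$ as in Lemma~\ref{lem:cauchy}, so small that $[T-\ell,T+\ell]\subset(0,1)$ and the rays stay near $S$ during this interval. There is $s\in(T,T+\ell)$ such that every ray from $x$ meets $\partial Y$ during $[s,T+\ell]$. If not, a subsequence of rays from $x$ would converge to a ray that is straight on $[T,T+\ell]$. By Lemma~\ref{lem:reg} it would be straight on $[0,T+\ell]$, contrary to Step 3.

By the intermediate value theorem, any two rays from $x$ have the same value of $\rho$ at some time in $[s,T+\ell]$. They have the same position and velocity at time $T$. By Lemma~\ref{lem:cauchy} they coincide on $[0,s]$, and we denote the common curve by $\gamma_x$.

This curve is not straight on $[T,s]$. By \eqref{eq:geo}, it lies in $\partial Y$ for a set of times in $(T,s)$ of positive measure. By Fubini's theorem, every set of such points $x$ with positive volume has a subset of positive volume for which one time serves all points. By exhaustion, we can choose $\tau(x)\in(T,s)$ for almost every $x$, taking only countably many values, so that $\mathsf z(x)\coloneqq\gamma_x(\tau(x))\in\partial Y$.

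\emph{Step 5: $F=(\tau,\mathsf z)$ is not injective.} We may assume that $\tau$ is constant and, after enlarging $S$ slightly, that $\mathsf z\in S$. Consider two points $x,x'$, with $T\le T'$. Since $\gamma_x(T)$ and $\gamma_{x'}(T')$ lie in $\partial Y$, there is $t^*\in[T,T']$ with $\rho(\gamma_x(t^*))=\rho(\gamma_{x'}(t^*))$.

At time $\tau$ both velocities are tangent to $S$. By Corollary~\ref{cor:cross}~(1) they differ by at most $C|\mathsf z-\mathsf z'|$. Lemma~\ref{lem:cauchy}, applied backward from $\tau$ to $t^*$, gives $|\gamma_x(t^*)-\gamma_{x'}(t^*)|\le C|\mathsf z-\mathsf z'|$. Consequently
\[
|z-z'|\le C\bigl(|\mathsf z-\mathsf z'|+|T-T'|\bigr).
\]
The velocities $v,v'$ are also tangent to $S$, so Corollary~\ref{cor:cross}~(1) gives the same bound for $|v-v'|$. By \eqref{eq:back}, $x$ is a locally Lipschitz function of $(\mathsf z,T)\in S\times\R$. By $(*)$, $\mathsf z$ is injective on no set of positive volume.
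\end{proof}

\subsection{Existence of optimal maps and of Monge solutions}

We use the following form of purification \cite{DWW}.

\begin{lemma}\label{lem:pure}
Let $X,Z,W$ be standard Borel spaces, and let $\pi$ be a finite measure on $X\times W$ with first marginal $\mu$. Suppose that the Borel map $F\colon X\to Z$ is injective on no set of positive $\mu$-measure. Then there is a Borel map $T\colon X\to W$ with $(F,T)_\sharp\mu=(F\times\Id)_\sharp\pi$.
\end{lemma}

\begin{proof}
Identify $X$ and $W$ with Borel subsets of $\R$, and let $\mu_z$ be the conditional measures of $\mu$ given $F=z$. For each $z$ such that $\mu_z$ has atoms, select the leftmost atom of greatest mass. The selected points form a measurable set on which $F$ is injective, hence a null set. So almost every $\mu_z$ has no atoms, and $U(x)=\mu_{F(x)}((-\infty,x])$ is uniformly distributed given $F$. Let $Q(z,\cdot)$ be the quantile function of the second variable under $\pi$, given $F=z$. Then $T=Q(F,U)$ has the required law.
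\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}~\eqref{it:gmonge}]
Let $\pi$ be an optimal coupling. Over $Y_0$ it is already induced by a map $T$. On $Y_1$, define $T$ by Lemma~\ref{lem:pure} with $F=(\tau,\mathsf z)$. Then $T_\sharp\mu=\nu$. By \eqref{eq:split} and its equality case,
\begin{align*}
\int_{Y_1}\dist(x,T(x))^p\,d\mu&\le\int_{Y_1}\bigl[\tau^{1-p}\dist(x,\mathsf z)^p+(1-\tau)^{1-p}\dist(\mathsf z,T(x))^p\bigr]d\mu\\
&=\int_{Y_1\times Y}\bigl[\tau^{1-p}\dist(x,\mathsf z)^p+(1-\tau)^{1-p}\dist(\mathsf z,y)^p\bigr]d\pi=\int_{Y_1\times Y}\dist(x,y)^p\,d\pi .
\end{align*}
Hence $T$ is optimal.

We can perform the same construction separately on each cell of a countable Borel partition of $Y$ into sets of diameter at most $1/j$. The resulting optimal map $T_j$ sends the mass of each cell to the same measure as $\pi$ does. Therefore $(\Id,T_j)_\sharp\mu$ converges weakly to $\pi$.
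\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}~\eqref{it:gbary}]
Glue optimal couplings of $\nu$ with the $\mu_k$ to obtain a law $\boldsymbol\pi$ for $(y,x_1,\dots,x_K)$. It suffices to find maps $T_0,T_2,\dots,T_K$ with the right image measures such that none of the costs $\int\dist(x_k,y)^p$ increases. Apply part \eqref{it:merge} to the coupling of $x_1$ and $y$.

On $Y_1$, apply Lemma~\ref{lem:pure} to the whole vector $(y,x_2,\dots,x_K)$. Its law is preserved, and the cost between $x_1$ and $y$ does not increase, as in the previous proof.

On $Y_0$ we have $y=G(x_1)$ for a Borel map $G$, and we set $T_0=G$. By exhaustion, $Y_0$ is the disjoint union of Borel sets $A_0,A_1,A_2,\dots$ such that $G$ is injective on $A_j$ for $j\ge1$, but on no subset of $A_0$ of positive $\mu_1$-measure. On $A_0$, apply Lemma~\ref{lem:pure} with $F=G$ to the vector $(x_2,\dots,x_K)$. For $j\ge1$ we claim that
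\begin{equation}\label{eq:ac}
\nu_j\coloneqq G_\sharp(\mu_1|_{A_j})\ll\Vol .
\end{equation}
Granting this, part \eqref{it:gmonge} gives an optimal map $R_{j,k}$ from $\nu_j$ to the image under $x_k$ of $\boldsymbol\pi|_{\{x_1\in A_j\}}$. We set $T_k=R_{j,k}\circ G$ on $A_j$, which completes the construction.

To prove \eqref{eq:ac}, let $B$ be a Borel set of zero volume and consider the event $\{x_1\in A_j,\ y\in B\}$. The part of it where $y=x_1$ is negligible. If $p<2$, so is the part where $y=x_k$ for some $k$. Split the remainder into countably many pieces, on each of which $y$ lies in one stratum $S$ and every nonzero $\dist(x_k,y)$ lies in $[\frac1m,m]$. Put
\[
A_-=\lambda_1\dist(x_1,\cdot)^p,\qquad A_+=\sum_{k\ge2}\lambda_k\dist(x_k,\cdot)^p .
\]
These functions have upper slopes at $y$ on $\widehat S$. This follows from Lemma~\ref{lem:slope}, and from $p\ge2$ for the terms with $x_k=y$.

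The law of $(x_1,\dots,x_K)$ is optimal for \eqref{eq:multi}, and on the support of $\boldsymbol\pi$ the point $y$ minimizes $A_-+A_+$. Cyclical monotonicity for the exchange of first coordinates therefore gives \eqref{eq:swap}. Let $v$ be the final velocity of the straight ray from $x_1$ to $y$, and let $P=p\|v\|^{p-2}\langle v,\cdot\rangle$. By Lemma~\ref{lem:cross}, the part of $P$ tangential to $S$ is a Lipschitz function of $y$. Hence $x_1=\exp_y(-v)$ is a locally Lipschitz function of $y$ and of the $n-\dim S$ normal components of $P$.

If $\dim S<n$, these points $x_1$ form a null set by $(*)$, because $G$ is injective. If $\dim S=n$, they lie in a locally Lipschitz image of a subset of $B$. In both cases they are $\mu_1$-negligible, which proves \eqref{eq:ac}.
\end{proof}

\subsection{Nonexistence below $C^{1,1}$}\label{sec:counter}

We will perturb the nozzle
\[
Y^0=\{(s,w)\in\R\times\R^2\mid|w|^2\le1+s^2\}
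\]
in a small patch of its left wall $\partial Y^0\cap\{s<0\}$. Let $D=Y^0\cap\{s=0\}$ be the throat, and let $L$ be its boundary circle. At a point $z$ of the left wall, let $v$ be the unit tangent to the meridian, pointing toward $L$, and let $t$ be the length of the meridian from $z$ to $L$. The map $z\mapsto v$ is a diffeomorphism onto an open annulus $U\subset\mathbb S^2$. Define $c_0(v)=t+v\cdot z$.

For a smooth function $c$ on $U$, set
\[
X_c=\grad c+cv,\qquad W_c=\Hess c+c\Id,\qquad\text{so that }dX_c=W_c .
\]
Since $v\cdot dz=-dt$, we have $X_{c_0}=z+tv$. The eigenvalue of $W_{c_0}$ along the meridians is $t$. The eigenvalue along the parallels is $t-|w|/\sin\vartheta<t$, where $\vartheta$ is the angle between $v$ and the axis.

Fix $v_*\in U$ and put $R=t(v_*)+4$. Fix a sufficiently small open geodesic disc $U'$ centered at $v_*$, and then a sufficiently small $\varepsilon_0>0$. Let $\Omega$ be the concentric closed disc with one tenth of the radius. We call $c$ \emph{good} if it equals $c_0$ outside a compact subset of $U'$ and satisfies the following conditions.
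\begin{enumerate}
\item[(G1)] $W_c$ has eigenvalues $t>t_2$, with orthonormal eigenvectors $e_1,e_2$, and the derivative $e_1t$ is positive.
\item[(G2)] $X_c$, $t$ and $e_1$ differ from the corresponding quantities for $c_0$ by less than $\varepsilon_0$.
\item[(G3)] The map $z_c=X_c-tv$ parametrizes the left wall of a smooth domain $Y_c$. This domain agrees with $Y^0$ except in a fixed small patch, where its wall is the graph of a function $f_c$ over a fixed tangent plane of $\partial Y^0$.
\item[(G4)] The open half-lines $\{X_c(v)-rv\mid r>t(v)\}$, $v\in U$, lie in the interior of $Y_c$.
\end{enumerate}
The function $c_0$ is good. For any good $c$,
\begin{equation}\label{eq:dz}
dz_c=(W_c-t)-v\,dt ,
\end{equation}
so $e_1$ is normal to the wall. We call the integral curves of $e_1$ \emph{leaves}. Along a leaf parametrized by $t$, we have $\dot z_c=-v$ and $\ddot z_c=-e_1/(e_1t)$. Hence $z_c$ maps leaves to geodesics of the wall, and the obstacle is strictly convex in their direction.

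By (G2), a leaf that meets $U'$ crosses it and continues along meridians. Let $a_c(v)\in L$ be the point where the image of the leaf through $v$ reaches $L$. Then $(t,a_c)$ are smooth coordinates on $U$.

\begin{lemma}\label{lem:short}
Let $c$ be good, $v\in\Omega$ and $r\in[R,R+1]$. The point $x=X_c(v)-rv$ is joined to $D$ by a unique shortest curve in $Y_c$. This curve has length $r$ and ends at $a_c(v)$. Moreover $(v,r)$ is a Lipschitz function of $x$, with a constant independent of $c$.
\end{lemma}

\begin{proof}
The function $g_x(v')=c(v')-v'\cdot x$ has Hessian $W_c-g_x\Id$. Its critical points are the $v'$ for which $x\in X_c(v')+\R v'$, and $g_x(v)=r$. Since $U'$ is small, on $U'$ we have $g_x\ge R-1$ and $W_c\le R-2$. So $g_x$ is uniformly concave on $U'$, with unique critical point $v$ and maximum $r$. This gives the Lipschitz bound.

The half-lines of $c_0$ foliate the part of the interior of $Y^0$ where $s<0$ and $|w|>1$. By (G2), $x$ lies on one of them whose direction is in $U'$, hence on none whose direction is outside $U'$. Thus $x$ lies on exactly one of the half-lines in (G4).

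A shortest curve from $x$ to $D$ meets $D$ orthogonally, by the first variation. It must end on $L$. Otherwise it would be a segment parallel to the axis with $|w|<1$, whereas $|w|>1$ at $x$. Follow the curve backward from $L$. It starts tangent to the image of a leaf, and it is $C^1$ by Lemma~\ref{lem:reg}. Near a point where it is tangent to this image, strict convexity excludes short excursions that leave the wall and return to it. So the curve follows the image of the leaf for some time, and then leaves along a tangent half-line. This time is positive since $|w|>1$ at $x$, and by (G4) the curve never returns to the wall. The half-line contains $x$, so it is the one with direction $v$. The length is $(r-t)+t=r$.
\end{proof}

The next lemma modifies the leaves so that each of them meets a set of nearly full measure only in a set of small diameter.

\begin{lemma}\label{lem:step}
Let $c$ be good and $0<\varepsilon<1$. There are a good function $\tilde c$ and a compact set $\Omega'\subset\Omega$ such that:
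\begin{enumerate}
\item $\|X_{\tilde c}-X_c\|_\infty+\|f_{\tilde c}-f_c\|_{C^{1,1-\varepsilon}}<\varepsilon$;
\item the area of $\Omega\setminus\Omega'$ is less than $\varepsilon$;
\item if $v,v'\in\Omega'$ and $a_{\tilde c}(v)=a_{\tilde c}(v')$, then $|v-v'|<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $a=a_c$ as an angle, which is real valued near $U'$. Orient $e_2$ so that $q\coloneqq da(e_2)>0$, and put $J=(t-t_2)/q>0$. In the coordinates $(t,a)$, \eqref{eq:dz} gives $\partial_az_c=-Je_2$ and $\partial_tz_c=-v$. Comparing the $e_2$ components of the mixed derivatives, we find
\[
J_t=1/q>0 .
\]

\emph{Choice of the perturbation.} Let $[t_0,t_1]\subset(0,\infty)$ contain the values of $t$ on $U'$, and let $\beta$ be the increasing affine map from it onto $[\frac18,\frac38]$. For a small $\eta>0$, let $I_t\subset\R$ be the closed $\eta$-neighborhood of $\mathbb Z\pm\beta(t)$. Choose a smooth family $\Xi(t,\cdot)$ of odd increasing diffeomorphisms of $\R$, commuting with integer translations, such that $\Xi(t,I_t)$ has density at least $1-\eta$. This is done by concentrating the derivative $\Xi_b$ on $I_t$. Define $\psi(t,a,\xi)$ by
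\[
\psi(t,a,\Xi(t,b))=\int_{t_0}^tJ(t',a)\,\Xi_t(t',b)\,dt' .
\]
It is odd and $1$-periodic in $\xi$. Differentiate in $t$, and also in $b$ followed by an integration by parts. This gives
\begin{equation}\label{eq:psi}
(J-\psi_\xi)\,\Xi_t=\psi_t,\qquad (J-\psi_\xi)\,\Xi_b=(J\,\Xi_b)\big|_{t=t_0}+\int_{t_0}^tJ_t\,\Xi_b\,dt'>0 .
\end{equation}
Multiply $\psi$ by a smooth cutoff with values in $[0,1]$, supported in $U'$ and equal to one on the concentric disc $U''$ of half the radius. We keep the name $\psi$. Then $J-\psi_\xi>0$ everywhere, and the first identity in \eqref{eq:psi} still holds on $U''$. The function $\Phi=q^{-1}\int_0^\xi\psi$ is $1$-periodic in $\xi$, because $\psi$ is odd. For small $\delta>0$, set
\[
\tilde c(v)=c(v)+\delta^2\,\Phi\bigl(v,a(v)/\delta\bigr).
\]

\emph{The new leaves.} Write $\xi=a/\delta$. Below, $O(\delta^j)$ denotes $\delta^j$ times a smooth function of $(v,\xi,\delta)$ that is periodic in $\xi$. Derivatives of $\psi$ and $\Phi$ in $v$ are taken at fixed $\xi$. We have $da(e_1)=0$, and $\Hess a(e_1,e_2)=e_1q$ because $\nabla_{e_1}e_2$ is parallel to $e_1$. So in the frame $(e_1,e_2)$,
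\[
W_{\tilde c}=\begin{pmatrix}t+O(\delta)&\delta\,e_1\psi+O(\delta^2)\\[2pt] \delta\,e_1\psi+O(\delta^2)&t_2+q\psi_\xi+O(\delta)\end{pmatrix}.
\]
The difference of the diagonal entries is $q(J-\psi_\xi)+O(\delta)$, which is bounded below by a positive constant. Hence the larger eigenvalue and its eigenvector are
\[
\tilde t=t+O(\delta),\qquad \tilde e_1=e_1+\frac{\delta\,e_1\psi}{q(J-\psi_\xi)}\,e_2+O(\delta^2).
\]
It follows that along the new leaves
\begin{equation}\label{eq:leaf}
\frac{d\xi}{dt}=\frac{\psi_t}{J-\psi_\xi}+O(\delta).
\end{equation}
In particular $\xi$ has bounded derivative along them, so $\tilde e_1\tilde t=e_1t+O(\delta)$. Also $X_{\tilde c}=X_c+O(\delta)$. Thus (G1) and (G2) hold for small $\delta$.

\emph{The new wall.} The differentials of $\tilde t$ and $\tilde e_1$ are bounded uniformly in $\delta$. By \eqref{eq:dz}, on $U'$ the map $z_{\tilde c}$ is an immersion with normal $\tilde e_1$, whose singular values are bounded above and below uniformly in $\delta$. Its projection to the fixed tangent plane is a local diffeomorphism that agrees with the old one near $\partial U'$. By a degree argument it is a diffeomorphism, which proves (G3). The positions and normals converge as $\delta\to0$, and the curvatures stay bounded. So $f_{\tilde c}\to f_c$ in $C^1$ with a bound in $C^2$, and (1) follows by interpolation.

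Near the patch, the normal curvature of the new wall at $z_{\tilde c}(v)$ in the direction $v$ has size $1/(\tilde e_1\tilde t)$, which is bounded below. Moreover $v$ is a uniformly Lipschitz function of $z_{\tilde c}(v)$. Together with the $C^2$ bound, this shows that the height above the wall is strictly convex along each half-line, up to a length $\sigma_0>0$ independent of $\delta$. Beyond that length, the half-lines miss the wall by (G4) for $c$, compactness and uniform convergence. This proves (G4) for small $\delta$.

\emph{The set $\Omega'$.} Let $\Omega'=\{v\in\Omega\mid a/\delta\in\Xi(t,I_t)\}$. As $\delta\to0$, the phase $a/\delta$ equidistributes modulo one. So (2) holds if $\eta$, and then $\delta$, are small.

Suppose $v,v'\in\Omega'$ lie on the same new leaf. By (G2), the arc between them lies in $U''$. Define $b$ along this arc by $\Xi(t,b)=\xi$. By \eqref{eq:psi} and \eqref{eq:leaf}, both $b$ and $a$ vary by at most $C\delta$ along it. At the endpoints, the distance from $b$ to $\mathbb Z$ is within $\eta$ of $\beta(t)$. Hence $|\beta(t(v))-\beta(t(v'))|\le2\eta+C\delta$. As $(t,a)$ are coordinates, (3) follows if $\eta$, and then $\delta$, are small.
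\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts \eqref{it:monge} and \eqref{it:bary} are special cases of Theorem~\ref{thm:general}. We prove \eqref{it:counter}.

\emph{The domain.} Starting from $c_0$, apply Lemma~\ref{lem:step} repeatedly, with numbers $\varepsilon_k\le2^{-k}$ chosen below. We obtain good functions $c_k$ and compact sets $\Omega_k$. Write $X_k,f_k,a_k$ for the objects attached to $c_k$. Then $X_k$ converges uniformly to a map $X$, and $f_k$ converges in $C^{1,\alpha}$ for every $\alpha<1$. Let $Y$ be the limiting domain. We take $\sum\varepsilon_k$ smaller than the area of $\Omega$, so that $\Omega_\infty=\bigcap_k\Omega_k$ has positive area.

By Lemma~\ref{lem:step}~(3) and compactness, there is $0<\eta_k<2^{-k}$ such that
\begin{equation}\label{eq:sep}
v,v'\in\Omega_k,\quad|v-v'|\ge2^{-k}\quad\Longrightarrow\quad|a_k(v)-a_k(v')|>2\eta_k .
\end{equation}
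Domains whose walls are $C^1$-close are related by bi-Lipschitz maps that fix $D$ and have constants close to one. Hence limits of shortest curves to $D$ are again shortest. By the uniqueness in Lemma~\ref{lem:short} and compactness, we can therefore take $\varepsilon_{k+1},\varepsilon_{k+2},\dots$ so small that the following holds. For all $v\in\Omega$ and $r\in[R,R+1]$, every shortest curve in $Y$ from
\[
x(v,r)\coloneqq X(v)-rv
\]
to $D$ ends within $\eta_k$ of $a_k(v)$.

Since this holds for every $k$, all these curves end at one point $a(v)=\lim_ka_k(v)\in L$, and their length is $r$. By \eqref{eq:sep}, the continuous map $a$ is injective on $\Omega_\infty$. The Lipschitz bound of Lemma~\ref{lem:short} passes to the limit. So the image $\mu$ under $x(\cdot,\cdot)$ of the normalized product measure on $\Omega_\infty\times[R,R+1]$ has a bounded density.

\emph{The target.} For $a\in L$, consider two unit speed curves in the unperturbed half $\{s\ge0\}$, starting at $a$. The curve $\gamma_a^+$ follows the meridian. The curve $\gamma_a^-$ follows it for length $\frac12$ and then continues along the tangent line. By rotational symmetry and the convexity of the meridian, the point $\gamma_a^\pm(r')$ is at distance $r'$ from $D$ for $r'\ge1$, and $a$ is its only nearest point in $D$. Define
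\[
T_\pm(x(v,r))=\gamma^\pm_{a(v)}(R+2-r),\qquad \nu=\tfrac12\bigl((T_+)_\sharp\mu+(T_-)_\sharp\mu\bigr).
\]
Then $T_+(x)\ne T_-(x)$, and $\dist(x,T_\pm(x))=R+2$.

\emph{The optimal coupling.} The disc $D$ separates the supports of $\mu$ and $\nu$. So for $x$ and $y$ in these supports,
\[
\dist(x,y)\ge\dist(x,D)+\dist(D,y),
\]
with equality only if $x$ and $y$ have the same nearest point in $D$. The right side has mean $R+2$ under every coupling. By Jensen's inequality, every coupling costs at least $(R+2)^p$, and $\pi=\frac12\sum_\pm(\Id,T_\pm)_\sharp\mu$ attains this value.

Since $p>1$, every optimal coupling must satisfy $\dist(x,y)=\dist(x,D)+\dist(D,y)=R+2$ almost everywhere. Then $y$ determines both $a(v)$ and $r$. As $a$ is injective on $\Omega_\infty$, it determines $x$. Hence $\pi$ is the only optimal coupling, and it is not induced by a map from $\mu$.
\end{proof}

\begin{thebibliography}{99}
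\bibitem{AC} M. Agueh and G. Carlier, \emph{Barycenters in the Wasserstein space}, SIAM J. Math. Anal. 43 (2011), 904--924.
\bibitem{ABB} S. B. Alexander, I. D. Berg and R. L. Bishop, \emph{Cauchy uniqueness in the Riemannian obstacle problem}, in Differential Geometry, Pe\~n\'iscola 1985, Lecture Notes in Math. 1209, Springer, 1986.
\bibitem{Be} J. Bertrand, \emph{Existence and uniqueness of optimal maps on Alexandrov spaces}, Adv. Math. 219 (2008), 838--851.
\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem{BFR} C. Brizzi, G. Friesecke and T. Ried, \emph{$p$-Wasserstein barycenters}, Nonlinear Anal. 251 (2025).
\bibitem{Can} A. Canino, \emph{On $p$-convex sets and geodesics}, J. Differential Equations 75 (1988), 118--157.
\bibitem{CJ} P. Cardaliaguet and C. Jimenez, \emph{Optimal transport with convex obstacle}, J. Math. Anal. Appl. 381 (2011), 43--63.
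\bibitem{CE} G. Carlier and I. Ekeland, \emph{Matching for teams}, Econom. Theory 42 (2010), 397--418.
\bibitem{Ca} F. Cavalletti, \emph{Optimal transport with branching distance costs and the obstacle problem}, SIAM J. Math. Anal. 44 (2012), 454--482.
\bibitem{CM} F. Cavalletti and A. Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. 19 (2017).
\bibitem{DWW} A. Dvoretzky, A. Wald and J. Wolfowitz, \emph{Elimination of randomization in certain statistical decision procedures and zero-sum two-person games}, Ann. Math. Statist. 22 (1951), 1--21.
\bibitem{FF} A. Fathi and A. Figalli, \emph{Optimal transportation on non-compact manifolds}, Israel J. Math. 175 (2010), 1--59.
\bibitem{GS} W. Gangbo and A. \'Swi\k{e}ch, \emph{Optimal maps for the multidimensional Monge--Kantorovich problem}, Comm. Pure Appl. Math. 51 (1998), 23--45.
\bibitem{GRS} N. Gigli, T. Rajala and K.-T. Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016), 2914--2929.
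\bibitem{KP} Y.-H. Kim and B. Pass, \emph{Multi-marginal optimal transport on Riemannian manifolds}, Amer. J. Math. 137 (2015), 1045--1060.
\bibitem{KT} J. Kitagawa and A. Takatsu, \emph{Barycenters in disintegrated optimal transport}, arXiv:2601.14928.
\bibitem{Lin} H. Lin, \emph{Multi-marginal optimal transport on sub-Riemannian manifolds}, arXiv:2610.33721.
\bibitem{Ma} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.
\bibitem{Mc} R. J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001), 589--608.
\bibitem{Mi} J. Milnor, \emph{Fubini foiled: Katok's paradoxical example in measure theory}, Math. Intelligencer 19 (1997), no. 2, 30--32.
\bibitem{Su} V. N. Sudakov, \emph{Geometric problems in the theory of infinite-dimensional probability distributions}, Proc. Steklov Inst. Math. 141 (1979).
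\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}
\end{document}
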